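\documentclass[11pt]{article}

\usepackage{amsmath,times,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}

\def\FullBox{\hbox{\vrule width 8pt height 8pt depth 0pt}}
\newcommand{\qed}{\;\;\;\FullBox}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\(\qed\)\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of {#1}:~~}}{\(\qed\)\medskip}

\newcommand{\eps}{\epsilon}
\newcommand{\bitset}{\{0,1\}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}

\begin{document}

\title{Approximating the influence of a monotone Boolean function\\ by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ron, Rubinfeld, Safra and Weinstein showed that the total influence $I[f]$ of a
monotone function $f:\bitset^n\to\bitset$ can be approximated with roughly
$\sqrt{n}/I[f]$ queries. We give a short proof of this theorem. Select a point
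with probability proportional to its surplus of ones over zeros, and turn that
many of its ones, chosen at random, into zeros. A few lines show that this
changes the value of $f$ with probability {\em exactly\/} $I[f]/A_n$, where
$A_n\le\sqrt{n}$ does not depend on $f$. Repeating the experiment gives a
$(1\pm\eps)$-approximation, with probability at least $1-\delta$, using
$O\left(\frac{\log(2/\delta)}{\eps^2}\cdot\frac{\sqrt{n}}{I[f]}\right)$ queries.
The proof uses no estimates of binomial coefficients, no truncation of the
lattice and no chain decomposition. It applies to every non-constant monotone
$f$ and to arbitrarily small $\eps$. We also give a separate short analysis of
the original algorithm, with its original parameters.
\end{abstract}

\noindent{\bf Keywords:} total influence, monotone functions, sublinear
algorithms, coupling.

\section{Introduction}

The {\em influence\/} of a function $f:\bitset^n\to\bitset$ is
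$I[f]=\sum_{i=1}^n\Pr_x[f(x)\ne f(x^{(\oplus i)})]$, where $x$ is uniform and
$x^{(\oplus i)}$ differs from $x$ only in coordinate $i$. The notion goes back to
Ben-Or and Linial~\cite{BL} and to Kahn, Kalai and Linial~\cite{KKL}, and it is a
basic tool in the study of threshold phenomena~\cite{FK} and noise
sensitivity~\cite{BKS}. Given oracle access to $f$, one can approximate $I[f]$ to
within a factor of $1\pm\eps$ by querying $O(n/(\eps^2I[f]))$ random edges of the
Boolean lattice.

Ron, Rubinfeld, Safra and Weinstein discovered that monotonicity saves a factor
of about $\sqrt{n}$. Their main theorem~\cite[Theorem~3.1]{RRSW} concerns
monotone $f$ with $I[f]\ge1$, and $\eps=\omega(\sqrt{\log n/n})$. It states that,
with probability at least $1-\delta$, their algorithm returns a
$(1\pm\eps)$-approximation of $I[f]$ and makes\footnote{We write $\log(2/\delta)$
for their $\log(1/\delta)$, in keeping with the parameters of their algorithm.
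Throughout, $0<\eps,\delta\le1$.}
\begin{equation}\label{old.eq}
O\left(\frac{\log(2/\delta)}{\eps^3}\cdot\frac{\sqrt{n}\log(n/\eps)}{I[f]}\right)
\end{equation}
queries. The algorithm queries the two ends of a descending random walk of fixed
length. The analysis discards the levels far from the middle, and shows that the
walk traverses all remaining edges with nearly the same probability. A separate
lower bound in~\cite{RRSW}, which we do not revisit, shows that the dependence on
$n$ is nearly optimal.

The simplest earlier approach we know of is in the journal version, by Ron,
Rubinfeld, Safra, Samorodnitsky and Weinstein~\cite{RRSSW}.\footnote{Our
description of~\cite{RRSSW} is based on the summary by Rubinfeld and
Vasilyan~\cite[Section~1.4]{RV}, rather than on its full text.}
It uses a chain decomposition of the lattice and makes
$O(\sqrt{n}/(\eps^2I[f]))$ queries for constant $\delta$, provided that
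$I[f]\ge\exp(-c_1\eps^2n+c_2\log(n/\eps))$ for certain constants $c_1,c_2$.

\subsection{Our results and techniques}

We give a two-query experiment whose success probability is exactly proportional
to $I[f]$, so that there is no bias to analyze. The resulting algorithm
(Theorem~\ref{main.thm}) improves on~(\ref{old.eq}) and attains the query
complexity of~\cite{RRSSW}, without assuming a lower bound on $I[f]$ or on $\eps$.

To find the experiment, direct all edges of the lattice downwards, and suppose we
want a random path that uses every edge equally often. A point with $k$ ones has
$k$ outgoing and $n-k$ incoming edges. Paths should therefore start there at a
rate proportional to $2k-n$ if $k>n/2$, and end there at a rate proportional to
$n-2k$ if $k<n/2$. These rates are mirror images of each other, so we achieve
both by letting a path that starts in level $k$ end in level $n-k$. The proof
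needs only the distributions of the two endpoints.

Several ingredients are borrowed. Querying the ends of a descending path, and
repeating until a fixed number of successes, are taken from~\cite{RRSW} (for the
stopping rule see also~\cite{DKLR}). Paths between mirror levels are familiar
from symmetric chain decompositions~\cite{BTK}, and the use of chains for this
problem is due to~\cite{RRSSW}. The expression of $I[f]$ as a linear function of
a monotone $f$ is classical; a footnote in~\cite{RRSW} mentions it and observes
that sampling it directly gives no saving. Benjamini, Kalai and
Schramm~\cite[proof of Theorem~3.1]{BKS} group this expression by pairs of mirror
levels in order to relate influence to correlation with majority, and our
Lemma~\ref{main.lem} is a probabilistic form of their formula. Our contribution
is to use the weights in that formula as a distribution on comparable pairs of
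queries.

The complete proof is in Sections~\ref{prel.sec} and~\ref{alg.sec}, and the only
result it quotes is the Chernoff bound. Since~\cite[Theorem~3.1]{RRSW} is phrased
in terms of one particular algorithm, we add in Section~\ref{walk.sec} a short
proof for that algorithm as well. Theorem~\ref{main.thm} does not depend on it.

\section{Preliminaries}\label{prel.sec}

We write $x\preceq y$ if $x_i\le y_i$ for all $i$, and call $f$ {\em monotone\/}
if $x\preceq y$ implies $f(x)\le f(y)$. The {\em level\/} $h(x)$ of a point is its
number of ones. An {\em edge\/} is a pair $(y,x)$ with $x\preceq y$ and
$h(y)=h(x)+1$, and it is {\em influential\/} if $f(y)\ne f(x)$. Each coordinate
accounts for $2^{n-1}$ edges, so $2^{n-1}I[f]$ edges are influential.

The {\em surplus\/} of $x$ is $S(x)=2h(x)-n$. The complement $\bar{x}$ of $x$ has
surplus $-S(x)$. Let
\[
Z_n=\sum_{x}\max\{S(x),0\}\qquad\mbox{and}\qquad A_n=Z_n/2^{n-1}\;.
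\]
For uniform $x$, the surplus is a sum of $n$ independent random signs, and hence
\begin{equation}\label{A.eq}
A_n=\E|S(x)|\le\sqrt{\E[S(x)^2]}=\sqrt{n}\;.
\end{equation}

The Chernoff bound (e.g.,~\cite[Chapter~4]{MU}) states that for a binomial random
variable $X$ and $0<\gamma\le1$, we have
$\Pr[X\ge(1+\gamma)\mu]\le e^{-\gamma^2\mu/3}$ whenever $\mu\ge\E[X]$, and
$\Pr[X\le(1-\gamma)\mu]\le e^{-\gamma^2\mu/2}$ whenever $0\le\mu\le\E[X]$.
It has the following standard consequence.

\begin{lemma}\label{stop.lem}
Let $t\ge6\ln(2/\delta)/\eps^2$ be an integer. In a sequence of independent trials
with success probability $p>0$, let $m$ be the index of the $t$-th success. Then,
with probability at least $1-\delta$,
\[
\frac{p}{1+\eps}\;\le\;\frac{t}{m}\;\le\;(1+\eps)p\;.
\]
\end{lemma}

\begin{proof}
If the right inequality fails, then the first $\lfloor t/((1+\eps)p)\rfloor$
trials contain at least $t$ successes; apply the Chernoff bound with
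$\mu=t/(1+\eps)$ and $\gamma=\eps$. If the left one fails, then the first
$\lceil(1+\eps)t/p\rceil$ trials contain at most $t$ successes; apply it with
$\mu=(1+\eps)t$ and $\gamma=\eps/(1+\eps)$. In both cases
$\gamma^2\mu=\eps^2t/(1+\eps)$, so each event has probability at most
$e^{-\eps^2t/6}\le\delta/2$.
\end{proof}

\section{The Algorithm}\label{alg.sec}

The algorithm, shown in Figure~\ref{alg.fig}, queries pairs of the following kind.

\begin{definition}\label{pair.def}
A {\em reflected pair\/} $(v,u)$ is drawn by selecting $v$ with
$\Pr[v=x]=\max\{S(x),0\}/Z_n$, and obtaining $u$ from $v$ by turning a uniformly
selected set of $S(v)$ of its ones into zeros.
\end{definition}
This is well defined since $0<S(v)\le h(v)$. Note that $u\preceq v$ and
$h(u)=n-h(v)$.

\begin{figure}[htb]
\centerline{\fbox{\begin{minipage}{6in}
\begin{alg}\label{main.alg}
{\bf Estimation by reflection (input: $\eps$, $\delta$ and an oracle for $f$)}
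\rm
\begin{enumerate}
\item Let $t=\lceil6\ln(2/\delta)/\eps^2\rceil$.
\item Draw independent reflected pairs $(v,u)$, querying $f$ on both points,
until $t$ of the pairs satisfy $f(v)\ne f(u)$. Let $m$ be the number of pairs
drawn.
\item Output $\hat{I}=A_n\cdot t/m$.
\end{enumerate}
\end{alg}
\end{minipage}}}
\caption{\small Estimating $I[f]$ from reflected pairs.}
\label{alg.fig}
\end{figure}

We assume that $f$ is not constant. For monotone $f$ this can be checked by
comparing $f(0^n)$ with $f(1^n)$, and if they are equal then $I[f]=0$.

\begin{thm}\label{main.thm}
Let $f:\bitset^n\to\bitset$ be monotone and non-constant, and let
$0<\eps,\delta\le1$. With probability at least $1-\delta$,
Algorithm~\ref{main.alg} outputs a value satisfying
\[
(1-\eps)\cdot I[f]\;\le\;\hat{I}\;\le\;(1+\eps)\cdot I[f]
\]
and makes at most
$\frac{4t\sqrt{n}}{I[f]}=O\left(\frac{\log(2/\delta)}{\eps^2}\cdot\frac{\sqrt{n}}{I[f]}\right)$
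queries. Its expected number of queries is at most $\frac{2t\sqrt{n}}{I[f]}$.
\end{thm}

The theorem rests on one identity.

\begin{lemma}\label{main.lem}
If $f$ is monotone and $(v,u)$ is a reflected pair, then
$\Pr[f(v)\ne f(u)]=I[f]/A_n$.
\end{lemma}

\begin{proof}
Definition~\ref{pair.def} is invariant under permutations of the coordinates, so
given $h(v)=k$, both $u$ and $\bar{v}$ are uniform in level $n-k$. Thus $u$ is
distributed like $\bar{v}$, that is, $\Pr[u=x]=\max\{-S(x),0\}/Z_n$. Hence
$\Pr[v=x]-\Pr[u=x]=S(x)/Z_n$ for every $x$. Since $f(v)\ge f(u)$,
\[
\Pr[f(v)\ne f(u)]
\;=\;\E[f(v)]-\E[f(u)]
\;=\;\frac{1}{Z_n}\sum_{x}S(x)f(x)
\;=\;\frac{1}{Z_n}\sum_{{\rm edges}\ (y,x)}\bigl(f(y)-f(x)\bigr)\;.
\]
The last equality holds because a point in level $k$ is the upper end of $k$
edges and the lower end of $n-k$ edges. By monotonicity the last sum counts the
influential edges, so the probability is $2^{n-1}I[f]/Z_n=I[f]/A_n$.
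\end{proof}

\begin{proofof}{Theorem~\ref{main.thm}}
By Lemma~\ref{main.lem}, the pairs are independent trials with success
probability $p=I[f]/A_n>0$. By Lemma~\ref{stop.lem}, with probability at least
$1-\delta$ we have both $I[f]/(1+\eps)\le\hat{I}\le(1+\eps)I[f]$ and $m\le2t/p$.
Also $\E[m]=t/p$, since $m$ is a sum of $t$ geometric variables. The theorem
follows because $1/(1+\eps)\ge1-\eps$, the number of queries is $2m$, and
$1/p\le\sqrt{n}/I[f]$ by Equation~(\ref{A.eq}).
\end{proofof}

\paragraph{Remark (running time).}
To draw $v$, select a level $k>n/2$ with probability $(2k-n)\binom{n}{k}/Z_n$ and
then a uniform point in it. The weights, and their sum $Z_n$, are $O(n)$-bit
integers. Computing $A_n$ and drawing a pair thus take expected time polynomial
in $n$, and need no queries.

\paragraph{Remark (comparison with chains).}
Suppose that we instead partition the lattice into
$N=\binom{n}{\lfloor n/2\rfloor}$ symmetric chains~\cite{BTK}, permute the
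coordinates at random, and select one chain uniformly. Exactly
$\min\{\binom{n}{k-1},\binom{n}{k}\}$ chains pass between levels $k$ and $k-1$, so
each edge there is used with probability $1/(N\max\{k,n-k+1\})$. This varies with
$k$ by a factor of almost~$2$. After constructing the decomposition, one must
therefore still show that the outer levels contribute little, and this requires a
lower bound on $I[f]$. Reflected pairs avoid both steps.

\section{The Original Algorithm}\label{walk.sec}

We now prove~\cite[Theorem~3.1]{RRSW} for the algorithm to which it refers. With
the rounding made explicit, the parameters of that algorithm are
\[
s=\sqrt{\frac{n}{2}\log\frac{8n}{\eps}}\;,\qquad
w=\left\lfloor\frac{\eps n}{128s}\right\rfloor,\qquad
t=\left\lceil\frac{96\ln(2/\delta)}{\eps^2}\right\rceil,
\]
where $\log$ may be natural or binary. A {\em walk\/} starts at a uniform point and
repeatedly turns a uniformly selected one into a zero. It stops after $w$ steps,
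or as soon as its level is below $n/2-s$. It {\em succeeds\/} if $f$ differs on its
two ends, which are the only points queried. The algorithm takes independent
walks until $t$ of them succeed, and outputs
$\hat{I}=\frac{n}{w}\cdot\frac{t}{m}$, where $m$ is the number of walks.

We assume only that $w\ge1$, which holds for large $n$ when
$\eps=\omega(\sqrt{\log n/n})$. Then $s\le n/128$, and since $s^2\ge n$ we also
have $w\le s$.

\begin{thm}\label{walk.thm}
Let $f$ be monotone with $I[f]\ge1$. With probability at least $1-\delta$, the
above algorithm outputs a value satisfying
$(1-\eps)I[f]\le\hat{I}\le(1+\eps)I[f]$ and makes
$O\left(\frac{\log(2/\delta)}{\eps^3}\cdot\frac{\sqrt{n\log(n/\eps)}}{I[f]}\right)$
queries, which is within the bound~(\ref{old.eq}).
\end{thm}

\begin{lemma}\label{walk.lem}
For every monotone $f$, the probability $p$ that a walk succeeds satisfies
$\left|\frac{n}{w}\cdot p-I[f]\right|\le\frac{\eps}{4}(I[f]+1)$.
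\end{lemma}

\begin{proof}
For $1\le k\le n$, let $d_k$ be the fraction of influential edges among the
$k\binom{n}{k}$ edges between levels $k$ and $k-1$. By monotonicity, $d_k$ is the
average of $f$ on level $k$ minus its average on level $k-1$, so $\sum_kd_k\le1$.
Let $b_j=2^{-n}\binom{n}{j}$, which is $0$ for $j>n$, and let
\[
a_k=\frac{2k}{n}\cdot b_k\;,\qquad
q_k=\begin{cases}(b_k+\dots+b_{k+w-1})/w&\mbox{if }k\ge n/2-s,\\
0&\mbox{otherwise.}\end{cases}
\]
The walk steps from level $k$ to level $k-1$ with probability $wq_k$, and by
symmetry it then does so along a uniform edge. It traverses one influential edge
if it succeeds and none otherwise, so $p/w=\sum_kq_kd_k$. Counting influential
edges gives $I[f]/n=\sum_ka_kd_k$. It therefore suffices to show that
\[
|q_k-a_k|\;\le\;\frac{\eps}{4}\left(a_k+\frac1n\right)\qquad\mbox{for every }k.
\]

Suppose first that $|k-n/2|>s$. Hoeffding's inequality~\cite{Hoe} gives
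$b_j\le e^{-2s^2/n}\le\frac{\eps}{8n}$ whenever $|j-n/2|\ge s$. Hence both $a_k$
and $q_k$ lie in $[0,\frac{\eps}{4n}]$.

Now suppose that $|k-n/2|\le s$. For $0\le i<w$, the ratio
\[
\frac{b_{k+i}}{a_k}\;=\;\frac{n/2}{k}\cdot\prod_{j=k}^{k+i-1}\frac{n-j}{j+1}
\]
is a product of at most $w$ fractions whose numerators and denominators are all
within $s+w\le2s$ of $n/2$. Each fraction differs from $1$ by at most
$\frac{4s}{n/2-2s}\le\frac{16s}{n}\le\frac{\eps}{8w}$, so the ratio lies between
$1-\eps/8$ and $e^{\eps/8}\le1+\eps/4$. Averaging over $i$ gives
$|q_k-a_k|\le\frac{\eps}{4}a_k$.
\end{proof}

\begin{proofof}{Theorem~\ref{walk.thm}}
Since $I[f]\ge1$, Lemma~\ref{walk.lem} gives
$|\frac{n}{w}\cdot p-I[f]|\le\frac{\eps}{2}I[f]$. Apply Lemma~\ref{stop.lem} with
$\eps/4$ in place of $\eps$. With probability at least $1-\delta$,
\[
1-\eps\;\le\;\frac{1-\eps/2}{1+\eps/4}\;\le\;\frac{\hat{I}}{I[f]}
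\;\le\;(1+\eps/2)(1+\eps/4)\;\le\;1+\eps\;,
\]
and the number of queries is
$2m\le\frac{4t}{p}\le\frac{8tn}{wI[f]}=O\left(\frac{ts}{\eps I[f]}\right)$, which
is the stated bound.
\end{proofof}

\begin{thebibliography}{99}

\bibitem{BL}
M.~Ben-Or and N.~Linial.
Collective coin flipping, robust voting schemes and minima of Banzhaf values.
In {\em Proceedings of the 26th FOCS}, pages 408--416, 1985.

\bibitem{BKS}
I.~Benjamini, G.~Kalai, and O.~Schramm.
Noise sensitivity of Boolean functions and applications to percolation.
{\em Publications Math\'ematiques de l'IH\'ES}, 90:5--43, 1999.
arXiv:math/9811157.

\bibitem{BTK}
N.~G. de~Bruijn, C.~van Ebbenhorst Tengbergen, and D.~Kruyswijk.
On the set of divisors of a number.
{\em Nieuw Archief voor Wiskunde (2)}, 23:191--193, 1951.

\bibitem{DKLR}
P.~Dagum, R.~Karp, M.~Luby, and S.~Ross.
An optimal algorithm for Monte Carlo estimation.
{\em SIAM Journal on Computing}, 29(5):1484--1496, 2000.

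\bibitem{FK}
E.~Friedgut and G.~Kalai.
Every monotone graph property has a sharp threshold.
{\em Proceedings of the AMS}, 124(10):2993--3002, 1996.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{KKL}
J.~Kahn, G.~Kalai, and N.~Linial.
The influence of variables on Boolean functions.
In {\em Proceedings of the 29th FOCS}, pages 68--80, 1988.

\bibitem{MU}
M.~Mitzenmacher and E.~Upfal.
{\em Probability and Computing}.
Cambridge University Press, 2005.

\bibitem{RRSSW}
D.~Ron, R.~Rubinfeld, M.~Safra, A.~Samorodnitsky, and O.~Weinstein.
Approximating the influence of monotone Boolean functions in $O(\sqrt{n})$ query
complexity.
{\em ACM Transactions on Computation Theory}, 4(4):11:1--11:12, 2012.

\bibitem{RRSW}
D.~Ron, R.~Rubinfeld, M.~Safra, and O.~Weinstein.
Approximating the influence of a monotone Boolean function in $O(\sqrt{n})$ query
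complexity.
arXiv:1101.5345, 2011. Conference version in {\em APPROX-RANDOM}, 2011.

\bibitem{RV}
R.~Rubinfeld and A.~Vasilyan.
Approximating the noise sensitivity of a monotone Boolean function.
arXiv:1904.06745, 2019.

\end{thebibliography}

\end{document}
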